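# Completions of generalized Bosbach states: existence, length, and when one step suffices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Definitions

Residuated lattices are bounded, commutative and integral. We write $xy$ for $x\odot y$. "Increasing" and "decreasing" are meant in the weak sense.

A **state** $s:A\to L$ is an order-preserving generalized Bosbach state of type I. Thus $s$ is monotone, $s(0)=0$, $s(1)=1$, and
$$s(a\to b)=s(a)\to s(a\wedge b).$$
It is **faithful** if $s(a)=1$ implies $a=1$. Put $\rho_s(a,b)=s(a\leftrightarrow b)$.

A **regulator** is an increasing sequence in $L$ with supremum $1$. A sequence $(a_n)$ in $A$

- **converges** to $a$ if some regulator satisfies $c_n\le\rho_s(a_n,a)$ for all $n$;
- is **Cauchy** if some regulator satisfies $c_n\le\rho_s(a_p,a_q)$ for all $p,q\ge n$.

In $L$ itself these notions refer to the identity state. A state is **complete** if it is faithful and all Cauchy sequences in its domain and codomain converge.

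A **morphism** from $s:A\to L$ to $t:C\to M$ is a pair of homomorphisms $f:A\to C$, $g:L\to M$ such that $tf=gs$ and $g$ preserves regulators.

### Previous results

The main theorem of Georgescu and Mureşan [GM, §6] assumes that $L$ is Cauchy-complete. It constructs an algebra $\tilde A_s$ of classes of Cauchy sequences, with a faithful state. It then shows that every state-preserving homomorphism from $A$ to the domain of a complete $L$-valued state extends to $\tilde A_s$.

Zhou and Zhao [ZZ] solved the uniqueness problem left open in [GM], again for Cauchy-complete $L$. They also proved that type II states are of type I.

The theorem of [GM] does not assert that $\tilde A_s$ is itself complete. That is proved there only when $L$ is the standard MV-algebra $[0,1]$, extending work of Leuştean [Le]. These are the strongest results on this construction that I know. My account of the literature is from memory.

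### New results

We show that $\tilde A_s$ can be incomplete. We construct the actual completion with no hypothesis on $L$, determine how many steps it can require, and characterize the MV-algebras for which one step always suffices.

**Theorem A.** *For every state $s:A\to L$ there are a complete state $\hat s:\hat A\to L^+$ and a morphism $(\eta,\iota):s\to\hat s$ with the following properties.*

1. *Every morphism from $s$ to a complete state factors uniquely through $(\eta,\iota)$.*
2. *The map $\iota$ is injective, and is an isomorphism if $L$ is Cauchy-complete. The map $\eta$ is injective if and only if $s$ is faithful.*
3. *Every identity of the two-sorted algebra $(A,L,s)$ holds in $(\hat A,L^+,\hat s)$.*
4. *We have $\hat A=\bigcup_{\xi<\omega_1}A_\xi$, where $A_0=\eta(A)$ and, for $\xi>0$, $A_\xi$ is the set of limits of sequences from $\bigcup_{\zeta<\xi}A_\zeta$. If $L$ is Cauchy-complete, then $A_1=\tilde A_s$.*

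The extension theorem of [GM] follows by taking $g=\mathrm{id}_L$ and restricting to $A_1$.

Put $A_{\omega_1}=\hat A$. The **rank** of $s$ is the least $\xi$ with $A_\xi=\hat A$. Thus $\tilde A_s$ is complete exactly when the rank is at most $1$.

**Theorem B.** *Every ordinal $\xi\le\omega_1$ is the rank of a faithful state from a Boolean algebra to a power set algebra. Rank $\omega_1$ occurs with a countable domain.*

Consider the following condition on $L$. It is the analogue of the Egoroff and diagonal properties of Riesz spaces [LZ].

> **(E)** If $(c_{n,k})_k$ is a regulator for each $n$, then there are indices $k(n)$ and a regulator $(e_n)$ with $e_n\le c_{n,k(n)}$ for all $n$.

**Theorem C.**

1. *If a residuated lattice $L$ satisfies (E), then every $L$-valued state has rank at most $1$.*
2. *For a Cauchy-complete MV-algebra $L$, the following are equivalent:*
   - *(i) $L$ satisfies (E);*
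   - *(ii) $\tilde A_s$ is complete for every state $s:A\to L$;*
   - *(iii) $\tilde A_s$ is complete for every faithful $L$-valued state on the countable atomless Boolean algebra.*
3. *There is a countable Cauchy-complete Gödel algebra satisfying (ii) but not (E). So the equivalence does not extend to BL-algebras.*

Let $\mathfrak b$ be the least size of a subset of $\mathbb N^{\mathbb N}$ that is unbounded under eventual domination.

**Corollary D.** *Let $L=\prod_{x\in X}L_x$ be a product of nontrivial residuated chains. Every $L$-valued state has rank at most $1$ if and only if $|X|<\mathfrak b$.*

In particular, one step suffices for every left-continuous t-norm on $[0,1]$. On the other hand, the assertion that it always suffices for the MV-algebra $[0,1]^{\omega_1}$ is independent of ZFC. Indeed, $\mathfrak b=\omega_1$ under CH, and $\mathfrak b>\omega_1$ under MA${}+\neg$CH.

## 2. One step of completion

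Let $s:A\to L$ be a state and write $\rho=\rho_s$. From $b\le a\to ab$ we obtain $s(a)s(b)\le s(ab)$. Monotonicity gives $s(a\to b)\le s(a)\to s(b)$. The standard inequalities for $\leftrightarrow$ therefore yield, as in [GM],
$$
\begin{gathered}
\rho(a,b)\rho(b,c)\le\rho(a,c),\qquad \rho(a,b)\le s(a)\leftrightarrow s(b),\\
\rho(a,b)\rho(a',b')\le\rho(a\circ a',b\circ b')\quad(\circ\in\{\vee,\wedge,\odot,\to,\leftrightarrow\}).
\end{gathered}\tag{1}
$$

Multiplication preserves existing joins, so a termwise product of regulators is a regulator. Together with (1), this gives the following facts.

- The operations and $s$ preserve limits and Cauchy sequences.
- Convergent sequences are Cauchy, and a Cauchy sequence with a convergent subsequence converges.
- For a faithful state, limits are unique and inequalities pass to limits.

Morphisms also preserve limits and Cauchy sequences, because $\rho_t(fa,fb)=g(\rho_s(a,b))$.

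*Remark.* Our definition of a Cauchy sequence is equivalent, by squaring the regulator, to that of [GP]. In [GM] the condition is written $\lim_n\lim_m\rho(a_n,a_m)=1$. For Cauchy-complete $L$ the two agree. If $(a_n)$ has Cauchy regulator $(c_n)$, then $l_n=\lim_m\rho(a_n,a_m)$ exists and $l_n\ge c_n$. Conversely, (1) gives $l_pl_q\le\rho(a_p,a_q)$.

For arbitrary $L$, the Cauchy sequences form a subalgebra of $A^{\mathbb N}$. By (1), the relation $\lim_n\rho(a_n,b_n)=1$ is a congruence on it. Sequences that eventually agree are congruent. Let $A^+$ be the quotient, and let $\eta:A\to A^+$ be given by constant sequences. The same construction for $\mathrm{id}_L$ gives $\iota:L\to L^+$. Define
$$s^+:A^+\to L^+,\qquad s^+[a_n]=[s(a_n)].$$

By (1), $(A^+,L^+,s^+)$ is a quotient of a subalgebra of a power of $(A,L,s)$. It therefore satisfies all identities of $(A,L,s)$. In particular, $s^+$ is a state, since monotonicity can be written as an identity.

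The state $s^+$ is faithful because $s(a_n)=\rho(a_n,1)$. Also, $\eta(a)=1$ if and only if $s(a)=1$. In particular $\iota$ is injective, and we regard $L$ as a subalgebra of $L^+$. If $L$ is Cauchy-complete, then $L^+=L$ and $A^+=\tilde A_s$.

If $(a_k)$ has Cauchy regulator $(e_k)$ and class $a\in A^+$, the definitions give
$$e_k\le\rho_{s^+}(\eta a_k,a).\tag{2}$$

The next lemma concerns only the codomain. Such Cauchy completions have been studied for lattice-ordered groups, MV-algebras and residuated structures [Pa, BGL, GP]. I claim no novelty for the lemma, but prove the form needed here.

**Lemma 1.**

- (a) *Regulators of $L$ are regulators of $L^+$.*
- (b) *Every regulator of $L^+$ is bounded below termwise by a regulator of $L$.*
- (c) *$L^+$ is Cauchy-complete.*

*Proof.* Let $x=[x_k]\in L^+$, where $(x_k)$ has Cauchy regulator $(e_k)$. By (2), $e_k\le x_k\leftrightarrow x$.

(a) Suppose $x$ is an upper bound of a regulator $(c_n)$ of $L$. Then $e_kc_n\le x_k$ for all $n,k$. Taking the join over $n$ in $L$ gives $e_k\le x_k$. Hence $x=1$.

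(b) We have $e_k^2x\le e_kx_k\le x$, so $x=\bigvee_ke_kx_k$ by (a). Given a regulator $(y_i)$ of $L^+$, we can thus write $y_i=\bigvee_ky_{ik}$ with $y_{ik}\in L$. Then $c_n=\bigvee_{i,k\le n}y_{ik}$ is a regulator of $L$, and $c_n\le y_n$.

(c) Let $(x_i)$ be Cauchy in $L^+$. By (b), it has a Cauchy regulator $(c_i)$ in $L$. Choose $x_{ik}\in L$ and regulators $(e_{ik})_k$ of $L$ with $e_{ik}\le x_{ik}\leftrightarrow x_i$. Put
$$w_{ik}=c_ie_{ik},\qquad z_n=\bigvee_{i,k\le n}w_{ik}x_{ik}.$$
Since $c_ic_j\le x_i\leftrightarrow x_j$, we have $w_{ik}w_{jl}x_{jl}\le x_{ik}$. Hence $w_{ik}z_n\le x_{ik}$. For $i,k\le n$ we also have $w_{ik}x_{ik}\le z_n$, so
$$w_{ik}\le z_n\leftrightarrow x_{ik}\qquad(i,k\le n).$$
It follows that $(z_n)$ is Cauchy, with regulator $\bigvee_{i,k\le n}w_{ik}^2$. Its class $z$ satisfies $w_{ik}\le z\leftrightarrow x_{ik}$, and therefore $c_ie_{ik}^2\le z\leftrightarrow x_i$. Taking the join over $k$ gives $c_i\le z\leftrightarrow x_i$. Thus $\lim x_i=z$. ∎

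By (2) and Lemma 1(a), every Cauchy sequence in $A$ satisfies
$$\lim_k\eta a_k=[a_k]\quad\text{in }A^+.\tag{3}$$

**Lemma 2.** *Every morphism $(f,g)$ from $s$ to a complete state $t$ extends uniquely to a morphism from $s^+$ to $t$.*

For Cauchy-complete $L$ and $g=\mathrm{id}$, this is due to [GM] and [ZZ].

*Proof.* By (3), an extension must be given by
$$f^+[a_n]=\lim f(a_n),\qquad g^+[x_n]=\lim g(x_n).$$
These limits exist because $t$ is complete. They are independent of representatives by (1) and preservation of regulators. Since the operations preserve limits, $f^+$ and $g^+$ are homomorphisms. By Lemma 1(b), $g^+$ preserves regulators. Finally,
$$tf^+[a_n]=\lim tf(a_n)=\lim gs(a_n)=g^+s^+[a_n].\qquad∎$$

## 3. Proof of Theorem A

We iterate as in the definition of the Baire classes. Put $A_0=\eta(A)$ and $A_1=A^+$, with the faithful $L^+$-valued state $s^+$. For $2\le\xi<\omega_1$, put
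$$A_\xi=\Big(\bigcup_{\zeta<\xi}A_\zeta\Big)^+,$$
using the union of the states already constructed. That union is faithful, so its domain embeds in $A_\xi$, and we identify it with its image. By Lemma 1(c), the codomain remains $L^+$.

Let $\hat A$ be the union of this chain and $\hat s$ the union of the states. Then $\hat s$ is a faithful state. Any sequence in $\hat A$ lies in some $A_\xi$ with $\xi<\omega_1$. If it is Cauchy, it converges in $A_{\xi+1}$ by (3). So $\hat s$ is complete.

A morphism from $s$ to a complete state extends uniquely to $A_1$ by Lemma 2. Suppose it extends uniquely to each stage $\zeta$ with $1\le\zeta<\xi$. Uniqueness makes these extensions compatible, and Lemma 2 extends their union uniquely to $A_\xi$. Taking the union over $\xi<\omega_1$ proves part 1.

Part 2 was proved in §2. Part 3 holds because identities are preserved by $(\cdot)^+$ and by unions of chains. Part 4 follows from (3) and uniqueness of limits. ∎

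## 4. Proof of Theorem B

Let $H$ be a field of subsets of $X$. Put $\Sigma_0=\Pi_0=H$. For $\xi>0$, let $\Sigma_\xi$ consist of the countable unions of sets in $\bigcup_{\zeta<\xi}\Pi_\zeta$, and let $\Pi_\xi$ consist of their complements. The *order* of $H$ is the least $\xi\le\omega_1$ such that $\Sigma_\xi$ is the generated σ-field $\sigma(H)$.

We use two published theorems.

- **Lebesgue** [Ke, §22]. The field of clopen subsets of the Cantor space has order $\omega_1$.
- **Kunen and Miller** [Mi]. Every countable ordinal $\alpha\ge2$ is the order of some field of sets.

Let $s:H\to\mathcal P(X)$ be the inclusion, which is a faithful state. A sequence of sets is Cauchy exactly when its indicator functions converge pointwise. For the "if" direction, take as $c_n$ the set of points whose membership is constant from index $n$ on. Thus $s^+$ identifies $H^+$ with the field $\lim H$ of pointwise limits of sequences from $H$. The same holds at every stage.

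We recall the proof of the classical identity
$$\lim F=F_{\delta\sigma}\cap F_{\sigma\delta}\tag{4}$$
for a field $F$, where $\delta$ and $\sigma$ denote countable intersections and unions. A limit is both a lower and an upper limit, which gives one inclusion. For the other, write
$$Y=\bigcup_iP_{2i},\qquad X\setminus Y=\bigcup_iP_{2i+1},\qquad P_i=\bigcap_kP_{i,k},$$
with $P_{i,k}\in F$ decreasing in $k$. Let $Y_k$ be the set of $x$ for which the least $i\le k$ with $x\in P_{i,k}$ exists and is even. Then $Y_k\in F$. For fixed $x$ and large $k$, this least index is the least $i$ with $x\in P_i$. Hence $Y_k$ converges to $Y$.

We claim that
$$A_\xi=\Sigma_{\xi+1}\cap\Pi_{\xi+1}\qquad(1\le\xi<\omega_1).\tag{5}$$
Put $F=\bigcup_{\zeta<\xi}A_\zeta$. By induction, $\bigcup_{\zeta<\xi}\Sigma_\zeta\subseteq F\subseteq\Pi_\xi$. Hence $F_\delta=\Pi_\xi$ and $F_{\delta\sigma}=\Sigma_{\xi+1}$. Taking complements and applying (4) proves (5). In particular, $\hat A=\sigma(H)$.

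For the clopen algebra of the Cantor space, (5) and Lebesgue's theorem give rank $\omega_1$.

For $1\le\xi<\omega_1$, choose $H$ of order $\xi+1$. Then $A_\xi=\sigma(H)$, while $A_\zeta\subseteq\Sigma_\xi\ne\sigma(H)$ for $\zeta<\xi$. So the rank is $\xi$. Finally, $H=\mathcal P(X)$ gives rank $0$. ∎

## 5. Proof of Theorem C

### 5.1. Sufficiency of (E)

Let $(x_n)$ be Cauchy in $A^+$. By Lemma 1(b), it has a Cauchy regulator $(c_n)$ in $L$. By (2), there are $a_{n,k}\in A$ and regulators $(c_{n,k})_k$ of $L$ with
$$c_{n,k}\le\rho_{s^+}(\eta a_{n,k},x_n).$$
Choose $k(n)$ and $(e_n)$ by (E), and put $b_n=a_{n,k(n)}$. Then $(b_n)$ is Cauchy, with regulator $(e_n^2c_n)$. By (3), $\eta b_n$ converges in $A^+$. Since $e_n\le\rho_{s^+}(\eta b_n,x_n)$, the sequence $(x_n)$ has the same limit.

This proves part 1, and (i)⇒(ii) in part 2. The implication (ii)⇒(iii) is trivial.

### 5.2. Necessity of (E) for MV-algebras

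Let $L$ be a Cauchy-complete MV-algebra satisfying (iii). By Mundici's theorem [Mu], $L$ is an interval $[0,u]$ of an abelian lattice-ordered group $G$, with
$$x\to y=u\wedge(u-x+y),\qquad x\leftrightarrow y=u-|x-y|.$$
We also use the standard fact that $G$ embeds in a product of totally ordered abelian groups.

Write $t_j\downarrow0$ if $(t_j)$ is decreasing with infimum $0$ in $G$. Such sequences are closed under sums and under truncation at $u$. The regulators of $L$ are exactly the sequences $(u-t_j)$ with $t_j\in[0,u]$ and $t_j\downarrow0$. So (E) says:

> If $x_{n,k}\in[0,u]$ and $x_{n,k}\downarrow_k0$ for each $n$, then $x_{n,k(n)}\le t_n$ for some indices $k(n)$ and some $t_n\downarrow0$.

If $B$ is a Boolean algebra, every finitely additive $\mu:B\to[0,u]$ with $\mu(1)=u$ is a state. Indeed, $\mu(a\to b)=u-\mu(a)+\mu(a\wedge b)$. Moreover, $\rho_\mu(a,b)=u-\mu(a\triangle b)$.

**Lemma 3.** *Let $v_0>v_1>\cdots$ lie in $[0,u]$ and have infimum $0$. Put $w=u-v_0$. If $x_{n,k}\in[0,w]$ and $x_{n,k}\downarrow_k0$ for each $n$, then $x_{n,k(n)}\le\tau_n$ for some indices $k(n)$ and some $\tau_n\downarrow0$.*

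The proof encodes the array in a measure on the Cantor space and adds point masses on a countable dense set. The use of that set is inspired by classical arguments of Hurewicz and Rothberger on unbounded families. The measure in Step 1 is related to Jenča's construction [Je].

*Proof.* Put
$$r_{n,k}=w\wedge2^n\sum_{i\le n}x_{i,k}.$$
Then $r_{n,k}\downarrow_k0$, and
$$x_{n,k}\le r_{n,k}\le w\wedge2r_{n,k}\le r_{n+1,k}.\tag{6}$$

Let $K$ be the space of increasing functions $f:\mathbb N\to\mathbb N\cup\{\infty\}$. It is a closed subspace of a countable power of the one-point compactification of $\mathbb N$. Put
$$U_{n,k}=\{f:f(n)>k\},\qquad F_n=\bigcap_kU_{n,k},\qquad Q=\bigcup_nF_n.$$
The sets $F_n$ increase. The set $Q$ consists of the functions that are eventually $\infty$, so it is countably infinite. Both $Q$ and its complement are dense. Hence the clopen algebra $B$ of $K$ is countable and atomless. It is generated by the sets $U_{n,k}$.

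**Step 1. There is a finitely additive $\nu:B\to[0,w]$ with $\nu(K)=w$ and $\nu(U_{n,k})=r_{n,k}$.**

Consider the free Boolean algebra on generators $Z_\alpha$, $\alpha\in\mathbb N^2$. For disjoint finite $S,T\subseteq\mathbb N^2$, give the cell $\bigwedge_{\alpha\in S}Z_\alpha\wedge\bigwedge_{\beta\in T}\neg Z_\beta$ the mass
$$\Big(\bigwedge_{\alpha\in S}r_\alpha-\bigvee_{\beta\in T}r_\beta\Big)_+.$$
Here $y_+=y\vee0$, the empty meet is $w$, and the empty join is $0$. The identity
$$(a-b)_+=((a\wedge r)-b)_++(a-(b\vee r))_+$$
holds in totally ordered groups, and hence in $G$. So the masses are consistent when a cell is split by one more generator. They define a finitely additive measure of total mass $w$.

To see that it descends to $B$ under $Z_\alpha\mapsto U_\alpha$, suppose a cell has empty image. Then there are $(n,k)\in S$ and $(n',k')\in T$ with $n\le n'$ and $k\ge k'$. Otherwise the function
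$$f(m)=\max\big(\{0\}\cup\{k+1:(n,k)\in S,\ n\le m\}\big)$$
would lie in the image. For such a pair, $r_{n,k}\le r_{n',k'}$, so the cell has mass $0$.

**Step 2. Adding point masses.**

Enumerate $Q=\{q_0,q_1,\dots\}$ without repetition, and put $p_i=v_i-v_{i+1}>0$. For any $S\subseteq K$, let
$$\pi_n(S)=\sum_{i<n,\ q_i\in S}p_i.$$
For $m\ge n$ we have $0\le\pi_m(S)-\pi_n(S)\le v_n$. Since $L$ is Cauchy-complete, $\pi(S)=\lim_n\pi_n(S)$ exists. The function $\pi$ is finitely additive, $\pi(K)=v_0$, and
$$\pi_n(S)\le\pi(S)\le\pi_n(S)+v_n.$$
If sets $S_k$ decrease to $\emptyset$, then for each $n$ we have $\pi_n(S_k)=0$ for large $k$. Hence
$$\pi(S_k)\downarrow0.\tag{7}$$

Put $\mu=\nu+\pi$ on $B$. This is a state, and it is faithful because $Q$ is dense. By (iii), $B^+$ is complete.

**Step 3. There are $W_j\in B$ and $t_j\downarrow0$ such that $\nu(W_j)\le t_j$ and each point of $Q$ lies in all but finitely many $W_j$.**

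Regard $B$ as a subalgebra of $B^+$, and put $\delta=u-\rho_{\mu^+}$. Thus
$$\delta([a_k],[a'_k])=\lim_k\mu(a_k\triangle a'_k).$$
By (7),
$$\varepsilon_{n,k}:=r_{n,k}+\pi(U_{n,k}\setminus F_n)\downarrow_k0.$$
For $l,l'\ge k$ we have $\mu(U_{n,l}\triangle U_{n,l'})\le\varepsilon_{n,k}$. So $(U_{n,k})_k$ defines an element $b_n\in B^+$. For $W\in B$,
$$\delta(W,b_n)=\nu(W)+\pi(W\triangle F_n),\qquad\delta(b_n,b_m)=\pi(F_n\triangle F_m).\tag{8}$$
Indeed, the $k$-th terms of the defining limits differ from these values by at most $\varepsilon_{n,k}$ and $\varepsilon_{n,k}+\varepsilon_{m,k}$, respectively.

By (7), $\pi(Q\setminus F_n)\downarrow0$. The second formula in (8) therefore shows that $(b_n)$ is Cauchy. Let $b\in B^+$ be its limit, and write $b=[W_j]$ with $W_j\in B$. By (2), $\delta(W_j,b)\le t_j$ for some $t_j\downarrow0$. Letting $n$ tend to infinity in the first formula of (8) gives
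$$\nu(W_j)+\pi(W_j\triangle Q)\le t_j.$$
In particular $\nu(W_j)\le t_j$. If $q_i\notin W_j$ for infinitely many $j$, then $p_i\le t_j$ for all $j$, contradicting $p_i>0$.

**Step 4. For all $n,k,j$ there is $k'$ with**
$$r_{n+1,k'}\le r_{n,k}+t_j.\tag{9}$$

The set $F_{n+1}\setminus U_{n,k}$ is a finite subset of $Q$: its members are at most $k$ on $\{0,\dots,n\}$ and equal $\infty$ afterwards. By Step 3, it lies in $W_l$ for some $l\ge j$.

The compact sets $U_{n+1,k'}$ decrease to $F_{n+1}$, which lies in the open set $U_{n,k}\cup W_l$. Hence $U_{n+1,k'}\subseteq U_{n,k}\cup W_l$ for some $k'$. Applying $\nu$ gives (9).

**Step 5. Diagonalization.**

Iterating (9) directly would accumulate errors. The doubling in (6) prevents this. Applying (9) twice and then (6), for all $n,k,j$ we find $k''$ with
$$w\wedge2r_{n+1,k''}\le r_{n+2,k''}\le r_{n,k}+2t_j.$$
Fix $j$. Starting from $k_j(0)=j$, we can thus choose indices $k_j(n)$ such that $y_n=r_{n,k_j(n)}$ satisfies
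$$w\wedge2y_{n+1}\le y_n+2t_j.$$

Put $z_j=r_{0,j}+2t_j$. We claim that $y_n\le2z_j$ for every $n$. It suffices to check this in each totally ordered quotient of $G$.

- If $w\le2z_j$ there, use $y_n\le w$.
- If $2z_j<w$ there, we show $y_n\le z_j$ by induction. This holds for $n=0$. If it holds for $n$, then $w\wedge2y_{n+1}\le2z_j<w$, which forces $y_{n+1}\le z_j$.

This proves the claim. With $k(n)=k_n(n)$ we obtain $x_{n,k(n)}\le r_{n,k(n)}\le2z_n$, and $2z_n\downarrow0$. ∎

*Proof of (iii)⇒(i).* If every sequence in $[0,u]$ decreasing to $0$ is eventually $0$, then (E) is trivial. Otherwise, fix a strictly decreasing sequence $v_m\downarrow0$ in $[0,u]$.

Let $x_{n,k}\in[0,u]$ with $x_{n,k}\downarrow_k0$. For each $m$, apply Lemma 3 to the sequence $(v_{m+i})_i$ and the array $x_{n,k}\wedge(u-v_m)$. We obtain indices $h_m(n)$ and elements $\tau_{m,n}\downarrow_n0$ with
$$x_{n,h_m(n)}\wedge(u-v_m)\le\tau_{m,n}.$$
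Adding $v_m$ shows that $x_{n,h_m(n)}\le\tau_{m,n}+v_m$. Put $k(n)=\max_{m\le n}h_m(n)$. Then
$$x_{n,k(n)}\le\bigwedge_{m\le n}(\tau_{m,n}+v_m).$$
The right side decreases in $n$. Any lower bound of it is at most $v_m$ for every $m$, so its infimum is $0$. This proves (E), and completes part 2. ∎

### 5.3. A Gödel algebra for which (E) is not necessary

Give the chain $\mathbb N\cup\{\infty\}$ its Gödel operations. Let $D$ be the set of sequences in this chain that equal $\infty$ in all but finitely many coordinates, with the coordinatewise operations $\wedge,\vee,\to$. Adjoining a new bottom element gives a countable Gödel algebra $L=D\cup\{\bot\}$.

**(E) fails.** From some index on, all terms of a regulator equal $\infty$ outside one fixed finite set of coordinates. Let $c_{n,k}$ equal $k$ in coordinate $n$ and $\infty$ elsewhere. Each $(c_{n,k})_k$ is a regulator, but no sequence $(c_{n,k(n)})_n$ dominates one.

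**$L$ is Cauchy-complete.** An increasing sequence $(x_n)$ in $D$ has a coordinatewise supremum $x\in D$. It converges to $x$, since $(x\to x_n)$ is a regulator.

Every Cauchy sequence has an increasing subsequence. This is clear if it takes the value $\bot$ infinitely often. Otherwise, by the description of regulators, a tail of it varies in only finitely many coordinates. Since $\mathbb N\cup\{\infty\}$ is well ordered, we can extract a subsequence that is increasing in each of them. It follows that every Cauchy sequence converges.

These facts also show that, for a subalgebra $B\subseteq L$, the limits of sequences from $B$ are exactly the joins of nonempty countable subsets of $B$. This set is closed under joins of increasing sequences, and hence under limits.

**Every state $s:A\to L$ has rank at most $1$.** We have
$$s(a)\wedge s(b)=s(a)s(b)\le s(ab)\le s(a\wedge b)\le s(a)\wedge s(b).$$
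So $s$ preserves $\odot$ and $\wedge$, and therefore $\to$. The inequality
$$a\vee b\le((a\to b)\to b)\wedge((b\to a)\to a)$$
holds in every residuated lattice and is an equality in Gödel algebras. Thus $s(a\vee b)\le s(a)\vee s(b)$, and $s$ is a homomorphism.

The same argument applies to the faithful state $s^+$. It therefore identifies $A^+$ with the set of limits of sequences from $s(A)$. That set is closed under limits in $L$, so $A^+$ is complete. This proves part 3. ∎

## 6. Proof of Corollary D

Every residuated chain satisfies (E). This is trivial if all its regulators are eventually $1$. Otherwise, take a regulator with $e_n<1$ for all $n$. Since $e_n$ is not an upper bound of $(c_{n,k})_k$, some $c_{n,k(n)}$ exceeds it.

Suppose $|X|<\mathfrak b$, and let $(c_{n,k})_k$ be regulators of $L=\prod_xL_x$. Condition (E) in coordinate $x$ gives a function $k_x\in\mathbb N^{\mathbb N}$ and a regulator of $L_x$. Choose $k$ eventually dominating every $k_x$. After replacing finitely many initial terms of each coordinate regulator by $0$, we obtain a regulator of $L$ below $(c_{n,k(n)})_n$. So $L$ satisfies (E), and Theorem C(1) applies.

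Suppose $|X|\ge\mathfrak b$, and choose an unbounded family $(f_x)_{x\in X}$ in $\mathbb N^{\mathbb N}$. The regulators
$$c_{n,k}=\{x:f_x(n)\le k\}$$
show that $\mathcal P(X)$ fails (E), since a function $k$ as in (E) would eventually dominate every $f_x$. By Theorem C(2), there is a state $\mu:B\to\mathcal P(X)$ for which $B^+$ is incomplete.

Regard $\mathcal P(X)$ as the subalgebra $\{0,1\}^X$ of $L$. Its regulators are regulators of $L$. Conversely, if $(c_n)$ is a regulator of $L$, then $c'_n=\{x:c_n(x)\ne0\}$ is a regulator of $\mathcal P(X)$. For $b\in\{0,1\}^X$, we have $c_n\le b$ if and only if $c'_n\le b$.

Together with Lemma 1, this shows that viewing $\mu$ as $L$-valued changes neither $B^+$ nor its Cauchy and convergent sequences. So this $L$-valued state has rank greater than $1$. ∎

## References

- **[BGL]** R. N. Ball, G. Georgescu, I. Leuştean, *Cauchy completions of MV-algebras*, Algebra Universalis 47 (2002).
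- **[GM]** G. Georgescu, C. Mureşan, *Generalized Bosbach states*, arXiv, 2010. Expanded with L. C. Ciungu as Parts I and II, Arch. Math. Logic 52 (2013).
- **[GP]** G. Georgescu, A. Popescu, *Similarity convergence in residuated structures*, Logic J. IGPL 13 (2005).
- **[Je]** G. Jenča, *Boolean algebras R-generated by MV-effect algebras*, Fuzzy Sets and Systems 145 (2004).
- **[Ke]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[Le]** I. Leuştean, *Metric completions of MV-algebras with states: an approach to stochastic independence*, J. Logic Comput. 21 (2011).
- **[LZ]** W. A. J. Luxemburg, A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.
- **[Mi]** A. W. Miller, *On the length of Borel hierarchies*, Ann. Math. Logic 16 (1979). See also his *Descriptive Set Theory and Forcing*, section "Borel order of a field of sets".
- **[Mu]** D. Mundici, *Interpretation of AF C\*-algebras in Łukasiewicz sentential calculus*, J. Funct. Anal. 65 (1986).
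- **[Pa]** F. Papangelou, *Order convergence and topological completion of commutative lattice-groups*, Math. Ann. 155 (1964).
- **[ZZ]** H. Zhou, B. Zhao, *Generalized Bosbach and Riečan states based on relative negations in residuated lattices*, Fuzzy Sets and Systems 187 (2012).
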